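\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{proposition}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{conj}[thr]{Conjecture}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathbb{C}}
\newcommand*{\oD}{\overline\Delta}

\title{On the maximum product of distances in compact sets of capacity $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_n(E)$ be the largest product of the mutual distances of $n$ points in a compact planar set $E$ of capacity $1$. Pommerenke asked, in Problem~7.1 of Hayman's list, whether $\Delta_n(E)\le (Kn)^n$ for all connected $E$, with an absolute constant $K$. We prove this with $K=e^2$. The best constant exceeds $4.05$, so regular stars are exponentially far from extremal, while for convex sets the asymptotically sharp constant is $2$. More generally, we determine $\Delta_n(E)$ up to a factor $e^{O(n)}$ for every uniformly perfect set, in terms of the critical values of its Green function.
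\end{abstract}

\section{Introduction}

\subsection{Motivation}
For $z_1,\dots,z_n\in\C$ and a compact set $E\subset\C$, put
\[
\Delta(z_1,\dots,z_n)=\prod_{j\ne k}|z_j-z_k|,
\qquad
\Delta_n(E)=\max_{z_1,\dots,z_n\in E}\Delta(z_1,\dots,z_n).
\]
Thus $\Delta_n(E)$ is the largest modulus of the discriminant of a monic polynomial of degree $n$ with all zeros in $E$. The points of a maximizing configuration are called Fekete points.

Erd\H{o}s, Herzog and Piranian~\cite{EHP} asked how large $\Delta$ can be on sets of diameter $2$. Cambie, Decadt, Dong, Hu and Tang~\cite{CDDHT} recently studied the maximizers and gave constructions that beat the regular polygon for even $n$. The general upper bound they quote, $\Delta\le 2^{O(n)}n^n$, is due to Pommerenke~\cite{P61}. Behind it is an estimate for convex sets of given logarithmic capacity.

Capacity is the natural scale here: by the Fekete--Szeg\H{o} theorem, $\Delta_n(E)^{1/(n(n-1))}$ decreases to $\capa E$. That theorem determines $\Delta_n(E)$ only up to a factor $e^{o(n^2)}$. The subject of this paper is the size of the missing factor. In particular, we ask which sets obey a bound $2^{O(n)}n^n$, and what replaces it for the others.

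\subsection{Normalization and benchmark sets}
Unless stated otherwise we assume $n\ge2$ and $\capa E=1$. As in~\cite{CDDHT}, we divide by the value of the regular $n$-gon in the unit circle and write
\[
\oD_n(E)=\frac{\Delta_n(E)}{n^n}.
\]
A \emph{continuum} is a connected compact set. Three continua serve as benchmarks.
\begin{itemize}
\item The unit disc has $\oD_n=1$.
\item The segment $[-2,2]$ has $\oD_n\ge 2^{n-1}$, as the zeros of the Chebyshev polynomial show.
\item The regular star $\{z:z^n\in[0,4]\}$ has $\oD_n\ge 4^{n-1}$, as its $n$ tips show.
\end{itemize}
We set
\[
K_n=\sup\bigl\{\oD_n(E)^{1/n}:\ E\text{ is a continuum of capacity }1\bigr\},
\]
and define $K_n^{\mathrm{conv}}$ in the same way with $E$ convex.

\subsection{Background and difficulties}
In 1964 Pommerenke~\cite{P64} proved that every continuum of capacity $1$ satisfies
\begin{equation}\label{eq:pom}
1\le \oD_n(E)^{1/n}\le \frac4e\log n+4,
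\end{equation}
and that $K_n^{\mathrm{conv}}\le4$. Problem~7.1 of Hayman's collection~\cite{HL} records his two questions about~\eqref{eq:pom}. The first is whether the lower bound holds for disconnected sets. It does, by~\cite[Corollary~6.2.4]{Ran}. The second, in our notation, is whether $K_n$ is bounded. We know of no answer to it in the literature.

Finding $K_n$ exactly is the classical problem of the maximal $n$-th diameter of a continuum; see Reich and Schiffer~\cite{RS}. The regular star is extremal for $n=2,3$. Kuz'mina~\cite{Kuz} solved the case $n=4$, where it is not.

The usual route to an upper bound is Hadamard's inequality, applied to the Vandermonde matrix after the powers $z^k$ have been replaced by monic polynomials that are small on $E$. This works for convex sets, where the Faber polynomials are bounded by $2$. With a constant depending on $E$, it also works for quasiconformal arcs and curves, by Andrievskii's bounds for Chebyshev polynomials~\cite{And}. On a general continuum the Faber polynomials are unbounded, and this is the source of the logarithm in~\eqref{eq:pom}.

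For sets with infinitely many components, $n^n$ need not be the right order at all. For Julia sets, Baker~\cite{Bak} proved $\log\Delta_n=O(n\log n)$, a bound used in arithmetic dynamics.

\subsection{Main results}
Our first result answers Pommerenke's second question.

\begin{thr}\label{thr:main}
Every continuum $E$ of capacity $1$ satisfies $\Delta_n(E)<e^{2n}n^n$ for all $n\ge2$.
\end{thr}

Second, the best constant in this inequality is also the asymptotic one, and it is larger than the value $4$ given by regular stars. In the convex case we find the asymptotic constant exactly.

\begin{thr}\label{thr:const}
\begin{enumerate}
\item[(i)] The limit $K=\lim_{n\to\infty}K_n$ exists, equals $\sup_nK_n$, and satisfies $4.05<K\le e^2$.
\item[(ii)] $\lim_{n\to\infty}K_n^{\mathrm{conv}}=2$.
\end{enumerate}
\end{thr}

Third, we drop connectedness. Following~\cite{P79}, a compact set $E$ is \emph{uniformly perfect} with constant $c>0$ if
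\[
\capa\bigl(E\cap\overline D(z,s)\bigr)\ge cs\qquad(z\in E,\ 0<s\le\diam E).
\]
This class contains all nondegenerate continua, the self-similar Cantor sets, and all polynomial Julia sets~\cite{MR}. Let $\Omega$ be the unbounded component of $\C\setminus E$, and let $g$ be its Green function with pole at infinity, extended by $0$ outside $\Omega$. For $t>0$ put
\[
W(t)=\sum_{\zeta\in\Omega:\ \nabla g(\zeta)=0}\bigl(g(\zeta)-t\bigr)_+ ,
\]
where critical points are counted with multiplicity. Only finitely many terms are nonzero.

\begin{thr}\label{thr:general}
Let $E$ have capacity $1$ and be uniformly perfect with constant $c$. Then for all $n\ge2$,
\[
\bigl|\log\Delta_n(E)-n\log n-n\,W(1/n)\bigr|\le Cn,
\]
where $C$ depends only on $c$.
\end{thr}

For a continuum, $c$ can be taken absolute and $W=0$. So Theorem~\ref{thr:general} gives a second, independent answer to Pommerenke's question, without an explicit constant. It also has the following consequences.

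\begin{cor}\label{cor:general}
Let $E$ be uniformly perfect of capacity $1$, with equilibrium measure $\mu$.
\begin{enumerate}
\item[(i)] We have $\Delta_n(E)\le 2^{O(n)}n^n$ if and only if the critical values of $g$ have a finite sum.
\item[(ii)] If the local dimension $\delta(z)=\lim_{s\to0}\log\mu(\overline D(z,s))/\log s$ exists $\mu$-almost everywhere, then
\[
\lim_{n\to\infty}\frac{\log\Delta_n(E)}{n\log n}=\int\frac{d\mu}{\delta}.
\]
\item[(iii)] If $E$ is the Julia set of a monic polynomial of degree $d\ge2$ with critical points $c_1,\dots,c_{d-1}$, then
\[
\log\Delta_n(E)=\Bigl(1+\frac{g(c_1)+\dots+g(c_{d-1})}{\log d}\Bigr)\,n\log n+O(n).
\]
\end{enumerate}
\end{cor}

By~(ii), the exponent in the benchmark $n^n$ reflects the dimension of harmonic measure. In this sense Theorem~\ref{thr:main} is a discrete counterpart of Makarov's theorem~\cite{Mak} that this dimension is $1$ for every continuum.

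\subsection{Organization and open problems}
Section~\ref{sec:upper} proves Theorem~\ref{thr:main}. Section~\ref{sec:const} gives the construction that beats the regular star and treats convex sets, proving Theorem~\ref{thr:const}. Section~\ref{sec:general}, which is independent of the other two, proves Theorem~\ref{thr:general} and Corollary~\ref{cor:general}.

Our estimates are accurate up to factors exponential in $n$, so they do not decide the conjecture of~\cite{CDDHT} on the exact maximizers of diameter $2$. We also do not determine $K$. In the convex case, Theorem~\ref{thr:const}(ii) suggests an exact statement.

\begin{conj}
For every $n\ge2$, the segment $[-2,2]$ maximizes $\Delta_n$ among convex sets of capacity~$1$.
\end{conj}

\subsection{Notation}
We write $\overline D(z,s)$ for a closed disc and $dA$ for area measure. In Corollary~\ref{cor:general}, implied constants may depend on $E$. Standard facts of potential theory are used without comment and can be found in~\cite{Ran,Lan}.

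\section{A uniform upper bound for continua}\label{sec:upper}

Like Pommerenke~\cite{P64}, we write the Vandermonde determinant in the basis of Faber polynomials. The new step is to estimate the Gram determinant of the whole basis through singular values, in place of the polynomials themselves. Only a few singular values can be large, and these contribute little to the product.

Let $E$ be a continuum of capacity $1$, and let $\psi(w)=w+b_0+b_1w^{-1}+\cdots$ map $\{|w|>1\}$ conformally onto $\Omega$. The Faber polynomials are $F_0=1$ and the monic polynomials $F_k$ of degree $k\ge1$ for which
\begin{equation}\label{eq:faber}
F_k(\psi(w))=w^k+\sum_{l\ge1}\gamma_{lk}w^{-l}.
\end{equation}
We need two classical facts.

\begin{lem}[Grunsky's inequality, {\cite[\S3.1]{P75}}]\label{lem:grunsky}
For every finite complex sequence $(a_k)_{k\ge1}$,
\[
\sum_{l\ge1}l\,\Bigl|\sum_k\gamma_{lk}a_k\Bigr|^2\le\sum_kk|a_k|^2.
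\]
\end{lem}

\begin{lem}[Weyl, see {\cite[\S II.3]{Bha}}]\label{lem:weyl}
Let $x_1\ge\dots\ge x_N\ge0$ and $y_1\ge\dots\ge y_N>0$. If $x_1\cdots x_m\le y_1\cdots y_m$ for all $m\le N$, then $\prod_j(1+x_j)\le\prod_j(1+y_j)$.
\end{lem}

Together they give the determinant bound.

\begin{lem}\label{lem:det}
Let $G\colon\C^{n-1}\to\ell^2$ have matrix $(\gamma_{lk})$, with $l\ge1$ and $1\le k\le n-1$. Then
\[
\det(I+G^*G)\le \frac{n^n}{n!}.
\]
\end{lem}

\begin{proof}
Write $G=LBM$, where
\[
L=\operatorname{diag}(l^{-1/2})_{l\ge1},\qquad M=\operatorname{diag}(k^{1/2})_{1\le k\le n-1}.
\]
Lemma~\ref{lem:grunsky} says that $\|B\|\le1$. Let $s_1\ge\dots\ge s_{n-1}$ be the singular values of $G$. The product of the $m$ largest singular values of an operator is the norm of its $m$-th exterior power. Hence, for $m\le n-1$,
\[
\prod_{j=1}^ms_j^2=\|{\wedge^m}G\|^2\le\|{\wedge^m}L\|^2\,\|{\wedge^m}M\|^2=\prod_{j=1}^m\frac{n-j}{j}.
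\]
By Lemma~\ref{lem:weyl},
\[
\det(I+G^*G)=\prod_{j=1}^{n-1}(1+s_j^2)\le\prod_{j=1}^{n-1}\frac nj=\frac{n^n}{n!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
Let $r=\sqrt{n/(n-1)}$. The set $E$ lies inside the Jordan curve $\psi(\{|w|=r\})$. By the maximum principle in each variable, there are $w_1,\dots,w_n$ of modulus $r$ with
\[
\Delta_n(E)\le\Delta\bigl(\psi(w_1),\dots,\psi(w_n)\bigr)=\bigl|\det\bigl(F_k(\psi(w_j))\bigr)_{1\le j\le n,\ 0\le k\le n-1}\bigr|^2 .
\]
By~\eqref{eq:faber}, this matrix is a product $UT$. Here $U=(w_j^m)$, with $m$ running over all integers $m\le n-1$, and the $k$-th column of $T$ lists the Laurent coefficients of $F_k\circ\psi$. The rows of $U$ and the columns of $T$ are square summable. The Cauchy--Binet formula and the Cauchy--Schwarz inequality therefore give
\[
|\det(UT)|^2\le\det(UU^*)\det(T^*T).
\]

We have $T^*T=1\oplus(I+G^*G)$, so $\det(T^*T)\le n^n/n!<e^n$ by Lemma~\ref{lem:det}. Every diagonal entry of $UU^*$ equals
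\[
\sum_{m\le n-1}r^{2m}=\frac{r^{2n}}{r^2-1}=n\Bigl(1+\frac1{n-1}\Bigr)^{n-1}<en,
\]
so $\det(UU^*)<(en)^n$ by Hadamard's inequality. Multiplying the two bounds proves the theorem.
\end{proof}

\section{On the optimal constants}\label{sec:const}

\subsection{A construction that beats the regular star}
The star is the preimage of a segment under a power map. We apply the same map to other continua.

\begin{lem}\label{lem:lift}
Let $E$ be a continuum of capacity $1$ and let $z_0,z_1,\dots,z_k\in E$ be distinct. Then
\[
\liminf_{n\to\infty}K_n\ge \Lambda:=\frac1k\Bigl(\Delta(z_1,\dots,z_k)\prod_{j=1}^k|z_j-z_0|\Bigr)^{1/k}.
\]
\end{lem}

\begin{proof}
We may assume $z_0=0$. The set $E_m=\{z:z^m\in E\}$ has capacity $1$. The map $z\mapsto z^m$ from $E_m$ to $E$ is open and closed, so every nonempty clopen subset of $E_m$ maps onto $E$ and contains $0$. Hence $E_m$ is connected.

Let $q(z)=\prod_{j=1}^k(z-z_j)$. Multiplying the moduli of the derivative of $q(z^m)$ over its $mk$ zeros, we get
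\[
\Delta_{mk}(E_m)\ge\prod_{j=1}^k\bigl(m\,|z_j|^{(m-1)/m}\,|q'(z_j)|\bigr)^m
=m^{mk}\,\Delta(z_1,\dots,z_k)^m\prod_{j=1}^k|z_j|^{m-1}.
\]
With $N=mk$, this reads $\frac1N\log\Delta_N(E_m)\ge\log N+\log\Lambda+o(1)$.

Given $n$, choose $m$ with $n\le N<n+k$. Since $\Delta_n^{1/(n(n-1))}$ is nonincreasing in $n$,
\[
\frac1n\log\Delta_n(E_m)\ge\frac{n-1}{N-1}\cdot\frac1N\log\Delta_N(E_m)\ge\log n+\log\Lambda+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:const}(i)]
Let $z_1,\dots,z_k$ be Fekete points of a continuum $E$ of capacity $1$. A monic polynomial has maximum modulus at least $1$ on $E$, so there is $z_0\in E$ with $\prod_j|z_j-z_0|\ge1$. Lemma~\ref{lem:lift} then gives $\liminf_nK_n\ge\oD_k(E)^{1/k}$. Taking the supremum over $E$ and $k$ shows that $\lim_nK_n=\sup_kK_k$. This is at most $e^2$ by Theorem~\ref{thr:main}.

For the lower bound, let
\[
D=\overline D\bigl(\tfrac9{40}i,\tfrac{41}{40}\bigr),\qquad S=D\cup\bigl[\tfrac54i,\tfrac85i\bigr].
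\]
A disc of radius $a$ with a radial spike ending at distance $b$ from its center has capacity $(a+b)^2/(4b)$. Indeed, in standard position the map $u\mapsto u+a^2/u$ sends its complement onto the complement of $[-2a,\,b+a^2/b]$. With $a=41/40$ and $b=11/8$ we get $\capa S=288/275$.

The circle $\partial D$ passes through $\pm1$, so $u\mapsto1/u$ exchanges its inside and outside. Hence $J(u)=u+1/u$ is univalent outside $D$, and $\C\setminus J(\C\setminus S)$ is a continuum with the same capacity as $S$. It is a circular arc with a spike, and it contains
\[
z_{1},z_2=J(\pm1)=\pm2,\qquad z_0=J\bigl(\tfrac85i\bigr)=\tfrac{39}{40}i .
\]
Here $\Delta(z_1,z_2)=16$ and $|z_1-z_0|=|z_2-z_0|=89/40$. After rescaling to capacity $1$, Lemma~\ref{lem:lift} with $k=2$ gives
\[
K\ge\frac12\cdot4\cdot\frac{89}{40}\cdot\Bigl(\frac{275}{288}\Bigr)^2=4.057\ldots\qedhere
\]
\end{proof}

\subsection{Convex sets}
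Let $E$ be convex, of capacity $1$, with nonempty interior. Let $\kappa$ be the measure on the unit circle that records the turning of the tangent of the curve $x\mapsto\psi(e^{ix})$. It is positive and has mass $2\pi$. The Schwarz--Christoffel formula
\[
\log\psi'(w)=\frac1\pi\int\log(1-e^{ix}/w)\,d\kappa(x)
\]
shows that $|\psi'|\le4$. We use the following formula of Pommerenke.

\begin{lem}[\cite{P65}]\label{lem:formula}
For $k\ge1$,
\[
F_k(\psi(e^{i\theta}))=\frac1\pi\int e^{ikx}\,d_x\arg\bigl(\psi(e^{ix})-\psi(e^{i\theta})\bigr).
\]
The integral is over one period, and the jump of the argument at $x=\theta$ is the angle of $\Omega$ at $\psi(e^{i\theta})$, that is, $\pi+\kappa(\{\theta\})$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thr:const}(ii)]
The segment gives $K_n^{\mathrm{conv}}\ge2^{1-1/n}$. For the upper bound we may assume that $E$ has interior points, by approximating it from outside.

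By convexity, the measure $d_x\arg$ in Lemma~\ref{lem:formula} is positive and has mass $2\pi$. Splitting off an atom of mass $\pi$ at $\theta$, we obtain probability measures $\nu_\theta$ with
\[
F_k(\psi(e^{i\theta}))=\int\bigl(e^{ik\theta}+e^{ikx}\bigr)\,d\nu_\theta(x)\qquad(k\ge1).
\]
Let $0<\varepsilon<1/2$ and let $I_\theta$ be the arc $[\theta-\varepsilon,\theta+\varepsilon]$. The direction of a chord of a convex arc lies between the tangent directions at its ends, so $\pi\nu_\theta(I_\theta)\le\kappa(I_\theta)$.

The sum $\sum_{k=0}^{n-1}|e^{ik\theta}+e^{ikx}|^2$ is at most $4n$ for all $x$, and at most $2n+2/\sin(\varepsilon/2)$ for $x\notin I_\theta$. By Jensen's inequality,
\[
\sum_{k=0}^{n-1}|F_k(\psi(e^{i\theta}))|^2\le2n+\frac{2n}\pi\kappa(I_\theta)+\frac2{\sin(\varepsilon/2)}.
\]
Let $\psi(e^{i\theta_j})$, $1\le j\le n$, be Fekete points, and let $p$ be the largest number of the $\theta_j$ in a closed arc of length $2\varepsilon$. Then $\sum_j\kappa(I_{\theta_j})\le2\pi p$. Hadamard's inequality and AM--GM give
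\[
\oD_n(E)^{1/n}\le2+\frac{4p}n+\frac2{n\sin(\varepsilon/2)}.
\]

It remains to bound $p$. All distances in $E$ are at most $4$, and $p$ of the Fekete points have mutual distances at most $8\varepsilon$. Hence $1\le\Delta_n(E)\le4^{n^2}(2\varepsilon)^{p(p-1)}$. For $n\ge5$ and $\varepsilon=n^{-1/2}$, this gives $p=O(n/\sqrt{\log n})$ with an absolute implied constant. Therefore $K_n^{\mathrm{conv}}\le2+O(1/\sqrt{\log n})$.
\end{proof}

\section{A formula for uniformly perfect sets}\label{sec:general}

In this section we prove Theorem~\ref{thr:general}. We show that $\frac1n\log\Delta_n(E)$ and $\log n+W(1/n)$ are both within a bounded distance of an entropy of the equilibrium measure. The letter $C$ denotes positive constants that depend only on $c$, as do the implied constants.

By Wiener's criterion $E$ is regular. So, with $\mu$ the equilibrium measure,
\[
g(z)=\int\log|z-w|\,d\mu(w)
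\]
is continuous, nonnegative and subharmonic on $\C$, and vanishes on $E$. The diameter $R=\diam E$ satisfies $1\le R\le1/c$. Write $\mu(z,s)=\mu(\overline D(z,s))$, put $t=1/n$, and define
\[
\rho(z)=\min\{s:\mu(z,s)\ge t\},\qquad H=\int\log\frac1\rho\,d\mu .
\]
The function $\rho$ is positive and $1$-Lipschitz on $\C$, and $\rho\le R$ on $E$.

\subsection{Decay of the equilibrium measure}
The first lemma collects standard consequences of uniform perfectness. We include a proof.

\begin{lem}\label{lem:decay}
There is $\alpha>0$, depending only on $c$, such that
\begin{align}
\mu(z,s)&\le C(s/S)^\alpha\mu(z,S) &&(z\in\C,\ 0<s\le S\le10R),\label{eq:decay}\\
\max_{\overline D(w,s)}g&\le C\mu(w,2s) &&(w\in E,\ 0<s\le5R).\label{eq:gmu}
\end{align}
\end{lem}

\begin{proof}
Fix $w\in E$. Let $M(s)$ and $N(s)$ be the maximum and the mean of $g$ on the circle $|z-w|=s$. Both are nondecreasing. Jensen's formula and the Poisson integral give
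\[
N(s)=\int_0^s\mu(w,x)\frac{dx}x,\qquad N(s)\le M(s)\le3N(2s).
\]

For $s\le R$, let $u$ be the Green function of $E\cap\overline D(w,s)$, and let $a\in[cs,s]$ be the capacity of this set. Writing $u$ as a potential, we see that $u\ge\log(3s/a)$ on $|z-w|=4s$ and $0\le u\le\log(2s/a)$ on $\overline D(w,s)$. The maximum principle gives $g\le M(4s)\,u/\log(3s/a)$ on $\overline D(w,4s)$. Hence
\[
M(s)\le\frac{\log(2/c)}{\log(3/c)}\,M(4s).
\]
Iterating, we find $\alpha>0$ with $M(s)\le C(s/S)^\alpha M(S)$ for $s\le S\le10R$. The same bound for $N$ follows.

Choose $\varepsilon\in(0,1)$, depending only on $c$, such that $N(\varepsilon S)\le N(S)/2$. Then
\[
N(S)\le2\bigl(N(S)-N(\varepsilon S)\bigr)\le2\log(1/\varepsilon)\,\mu(w,S).
\]
This proves~\eqref{eq:gmu}. Since $\mu(w,s)\le N(es)$, it also proves~\eqref{eq:decay} for centers in $E$.

For a general center $z$, we may assume that $s\le S/4$ and that $\overline D(z,s)$ contains a point $w\in E$. Then $\mu(z,s)\le\mu(w,2s)$ and $\mu(w,S/2)\le\mu(z,S)$, and~\eqref{eq:decay} follows.
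\end{proof}

The next estimate controls all the error terms below.

\begin{lem}\label{lem:area}
We have $\displaystyle \mathcal D:=\int_{\{\rho\le4R\}}\rho^{-2}\,dA\le Cn$.
\end{lem}

\begin{proof}
Fix $z$ with $\rho(z)\le4R$. For $w\in E$ put $S(w)=\rho(z)+|z-w|$. Then
\[
\max\{\rho(w),|z-w|\}\le S(w)\le9R .
\]
Let $m=\int(\rho(z)/S(w))^3\,d\mu(w)$. We bound $m$ from below in two ways.

First, $S\le2\rho(z)$ on $\overline D(z,\rho(z))$, so $m\ge t/8$. Second, for each $w\in E$ we have $S\le2S(w)$ on $\overline D(w,S(w))$, so~\eqref{eq:decay} gives
\[
m\ge\frac18\Bigl(\frac{\rho(z)}{S(w)}\Bigr)^3\mu(w,S(w))
\ge\frac tC\Bigl(\frac{\rho(z)}{S(w)}\Bigr)^3\Bigl(\frac{S(w)}{\rho(w)}\Bigr)^\alpha .
\]
The geometric mean of these bounds with weights $2/3$ and $1/3$ is
\[
m\ge \frac tC\cdot\frac{\rho(z)}{S(w)}\Bigl(\frac{S(w)}{\rho(w)}\Bigr)^{\alpha/3}\qquad(w\in E).
\]
Consequently,
\[
\frac1{\rho(z)^2}=\int\frac{\rho(z)}{m\,S(w)^3}\,d\mu(w)
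\le Cn\int\frac{\rho(w)^{\alpha/3}}{\max\{\rho(w),|z-w|\}^{2+\alpha/3}}\,d\mu(w).
\]
For every $w$, the last integrand has integral $\pi(1+6/\alpha)$ with respect to $dA(z)$. Fubini's theorem completes the proof.
\end{proof}

Put $\varphi=\log^+(4R/\rho)$. This is a Lipschitz function with compact support, and $\int|\nabla\varphi|^2dA\le\mathcal D$. Let $\nu$ be a compactly supported signed measure of total mass $0$ and finite energy
\[
I(\nu)=-\iint\log|z-w|\,d\nu(z)\,d\nu(w).
\]
Its potential has Dirichlet integral $2\pi I(\nu)$. So $I(\nu)\ge0$, and integration by parts with the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dual}
\Bigl|\int\varphi\,d\nu\Bigr|\le\sqrt{\mathcal D\,I(\nu)} .
\end{equation}

\subsection{Comparison of the discriminant with $H$}
For the upper bound we spread each point over a circle, a device due to Onsager~\cite{Ons}. For the lower bound we use the familiar method of averaging over a partition into pieces of equal mass.

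\begin{proposition}\label{prop:H}
We have $|\log\Delta_n(E)-nH|\le Cn$.
\end{proposition}

\begin{proof}
\noindent\underline{\emph{Upper bound.}}
Let $z_1,\dots,z_n\in E$. Let $\sigma_j$ be the uniform probability measure on the circle with center $z_j$ and radius $\rho(z_j)/4$. Put $\sigma=\sum_j\sigma_j$ and $\nu=\sigma-n\mu$. By subharmonicity of the logarithm, and since $\int g\,d\mu=0$,
\begin{align*}
\log\Delta(z_1,\dots,z_n)&\le\sum_{j\ne k}\iint\log|z-w|\,d\sigma_j(z)\,d\sigma_k(w)\\
&=-I(\nu)+2n\int g\,d\sigma+\sum_j\log\frac4{\rho(z_j)} .
\end{align*}
On the $j$-th circle,~\eqref{eq:gmu} gives $g\le C\mu(z_j,\rho(z_j)/2)\le Ct$. So the middle term is at most $Cn$.

On that circle we also have $\rho\le\frac54\rho(z_j)$. Together with~\eqref{eq:dual}, this yields
\[
\sum_j\log\frac4{\rho(z_j)}\le\int\varphi\,d\sigma+Cn\le nH+\int\varphi\,d\nu+Cn\le nH+I(\nu)+\mathcal D+Cn .
\]
The two energy terms cancel, and Lemma~\ref{lem:area} gives $\log\Delta_n(E)\le nH+Cn$.

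\medskip\noindent\underline{\emph{Lower bound.}}
We split $\lambda_0=n\mu$ greedily into probability measures. For $j=1,\dots,n$, take a closed disc of least radius $s_j$ whose $\lambda_{j-1}$-mass is at least $1$. Let $\mu_j$ be the normalized restriction of $\lambda_{j-1}$ to this disc, and put $\lambda_j=\lambda_{j-1}-\mu_j\ge0$. Then $\sum_j\mu_j=n\mu$ and $0<s_1\le\dots\le s_n\le R$.

Average $\log\Delta$ with respect to $\mu_1\times\dots\times\mu_n$. Since $\mu$ has energy $0$, we get
\begin{equation}\label{eq:avg}
\log\Delta_n(E)\ge\sum_{j\ne k}\iint\log|z-w|\,d\mu_j\,d\mu_k
=-\sum_j\iint\log|z-w|\,d\mu_j\,d\mu_j\ge\sum_j\log\frac1{2s_j}.
\end{equation}

For $0<s<R$, let $k(s)=\#\{j:s_j\le s\}$. The measure $\lambda_{k(s)}$ has total mass $n-k(s)$ and gives mass less than $1$ to every closed disc of radius $s$. Take a maximal $s$-separated subset of $\{z\in E:\rho(z)\le s\}$, and let $p(s)$ be its size. The discs of radius $s$ about its points cover this set. Hence $n-k(s)\le n\mu\{\rho>s\}+p(s)$, that is,
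\[
k(s)\ge n\mu\{\rho\le s\}-p(s).
\]
The open discs of radius $s/2$ about the same points are disjoint and lie in $\{\rho\le2s\}$, so $p(s)\le\frac4{\pi s^2}\area\{\rho\le2s\}$. Integrating against $ds/s$ over $(0,R)$, we obtain
\[
\sum_j\log\frac R{s_j}\ge n\int\log\frac R\rho\,d\mu-\frac8\pi\,\mathcal D .
\]
With~\eqref{eq:avg} and Lemma~\ref{lem:area}, this gives $\log\Delta_n(E)\ge nH-Cn$.
\end{proof}

\subsection{Evaluation of $H$}
We now relate $H$ to the critical points of $g$. The identity~\eqref{eq:JW} below is the one used by Carleson~\cite{Car} and by Jones and Wolff~\cite{JW} to bound the dimension of harmonic measure.

\begin{proposition}\label{prop:W}
We have $|H-\log n-W(t)|\le C$.
\end{proposition}

\begin{proof}
Let $\tau\in[t,2t]$ be a regular value of $g$; this excludes finitely many $\tau$. The equilibrium measure of $\{g\le\tau\}$ is $d\mu^\tau=\frac1{2\pi}|\nabla g|\,|dz|$ on $\Gamma_\tau=\{g=\tau\}$.

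The function $\log|\nabla g|+g$ is harmonic in $\{g>\tau\}\cup\{\infty\}$, apart from logarithmic singularities at the critical points, and it vanishes at infinity. The Green function of this domain is $g-\tau$. So the Poisson--Jensen formula at infinity gives
\begin{equation}\label{eq:JW}
\int\log|\nabla g|\,d\mu^\tau=W(\tau)-\tau .
\end{equation}

If $g(z)\le2t\le1$, then $\dist(z,E)\le e^{g(z)}\le3R$, and so $\rho(z)\le4R$. Thus $\varphi=\log(4R/\rho)$ on $\Gamma_\tau$ as well as on $E$. We have $I(\mu-\mu^\tau)=\tau$, so~\eqref{eq:dual} and Lemma~\ref{lem:area} give $\int\log(1/\rho)\,d\mu^\tau=H+O(1)$. Combining this with~\eqref{eq:JW},
\begin{equation}\label{eq:X}
X(\tau):=\int\log\frac t{\rho\,|\nabla g|}\,d\mu^\tau=H-\log n-W(\tau)+O(1).
\end{equation}

\medskip\noindent\underline{\emph{A lower bound on every level.}}
Let $z\in\Gamma_\tau$, let $w$ be a nearest point of $E$, and put $d=|z-w|$. Since $g$ is positive and harmonic in the open disc of radius $d$ about $z$, we have $|\nabla g(z)|\le2\tau/d$. If $\rho(w)>4d$, then Lemma~\ref{lem:decay} gives
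\[
t\le g(z)\le C\mu(w,2d)\le C\Bigl(\frac d{\rho(w)}\Bigr)^\alpha\mu\bigl(w,\rho(w)/2\bigr)\le C\Bigl(\frac d{\rho(w)}\Bigr)^\alpha t .
\]
So $\rho(w)\le Cd$ in all cases, and therefore $\rho(z)\le Cd$. Hence $\rho|\nabla g|\le Ct$ on $\Gamma_\tau$, and $X(\tau)\ge-C$. Letting $\tau\downarrow t$ in~\eqref{eq:X} gives $H\ge\log n+W(t)-C$.

\medskip\noindent\underline{\emph{An upper bound on one level.}}
By Jensen's inequality,
\[
X(\tau)\le\log\Bigl(\frac t{2\pi}\int_{\Gamma_\tau}\frac{|dz|}\rho\Bigr).
\]
We have $\int_{\{t<g<2t\}}|\nabla g|^2dA=2\pi t$. The coarea formula, the Cauchy--Schwarz inequality and Lemma~\ref{lem:area} then give
\[
\int_t^{2t}\int_{\Gamma_\tau}\frac{|dz|}\rho\,d\tau=\int_{\{t<g<2t\}}\frac{|\nabla g|}\rho\,dA\le\sqrt{2\pi t\,\mathcal D}\le C .
\]
So $X(\tau)\le C$ for some regular value $\tau\in[t,2t]$. Since $W(\tau)\le W(t)$, equation~\eqref{eq:X} yields $H\le\log n+W(t)+C$.
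\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:general}]
Combine Propositions~\ref{prop:H} and~\ref{prop:W}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
(i) As $n\to\infty$, $W(1/n)$ increases to the sum of all critical values of $g$.

(ii) Write $\rho_n$ for $\rho$. On the support of $\mu$ we have $\rho_n\to0$ and
\[
\mu(z,\rho_n(z)/2)<1/n\le\mu(z,\rho_n(z)).
\]
So $\log(1/\rho_n)/\log n\to1/\delta$ almost everywhere. By~\eqref{eq:decay} we have $(Cn)^{-1/\alpha}\le\rho_n\le R$ on $E$, so these ratios are uniformly bounded. The claim follows from dominated convergence and Proposition~\ref{prop:H}.

(iii) Let $f$ be the polynomial. Its Julia set has capacity $1$, and $g\circ f=d\cdot g$. Differentiating this relation, and using that $g$ has no critical points near infinity, we see that the critical points of $g$ in $\Omega$ are the solutions of $f^{\circ k}(\zeta)=c_j$ with $k\ge0$ and $g(c_j)>0$, counted with multiplicity. For given $j$ and $k$ there are $d^k$ of them, each with $g(\zeta)=d^{-k}g(c_j)$. Hence
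\[
W(1/n)=\sum_j\sum_{k\ge0}\Bigl(g(c_j)-\frac{d^k}n\Bigr)_+=\frac{\log n}{\log d}\sum_jg(c_j)+O_f(1),
\]
and Theorem~\ref{thr:general} applies.
\end{proof}

\end{document}
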